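\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gL}{\Lambda}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the local Paley-Wiener theorem]{A short proof of the
local Paley-Wiener theorem for compact symmetric spaces with even
multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
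\subjclass[2020]{Primary 43A85, 53C35; Secondary 35L05}

\begin{abstract}
We give a short proof of the local Paley-Wiener theorem of Branson,
\'Olafsson and Pasquale, for every radius below the injectivity radius.
The holomorphic extension of the Fourier coefficients comes from an ordinary
differential equation with constant coefficients. The converse comes from
finite propagation speed and an integration by parts, and it holds for all
multiplicities and all radii. No shift operators, hypergeometric functions or
$\mathbf{c}$-functions are needed.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
A $K$-invariant function on a compact symmetric space $M=U/K$ has a Fourier
series in the spherical functions $\psi_\mu$, indexed by the dominant points
$\mu$ of a lattice. A local Paley-Wiener theorem reads the size of the support
from the coefficients of this series. The model is the circle. For $R<\pi$, a
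smooth function on $\R/2\pi\Z$ is supported in $[-R,R]$ exactly when its
Fourier coefficients are the values at the integers of an entire function of
exponential type $R$. Three things are involved: such an entire function
exists, it is unique, and its type bounds the support.

Gonzalez \cite{Go} obtained the corresponding theorem for class functions on
a compact Lie group from Weyl's character formula. Branson, \'Olafsson and
Pasquale \cite{BOP} proved it for the spaces whose root multiplicities are all
even. They rely on an explicit formula for $\psi_\mu$ in terms of Opdam's shift
operators, whose singularities were removed in \cite{OP}. They also use the
product formula for the $\mathbf c$-function, Vretare's dimension formula and a
division theorem for entire functions.

Arbitrary multiplicities were treated by \'Olafsson and Schlichtkrull
\cite{OS08}, for a smaller range of radii; see Remark 4.3 there. In their
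proof, existence of the extension rests on Opdam's estimate for hypergeometric
functions \cite{Op}, and uniqueness on Carlson's theorem. The support statement
is reduced to the theorem of Gonzalez by a decomposition theorem of Ra\"{\i}s
and an extension theorem of Cowling (see the correction in \cite{OS11}). Ho and
\'Olafsson \cite{HO} later enlarged the domain of Opdam's estimate.

We prove the theorem of \cite{BOP}, in its whole range of radii, without any of
these results. From the theory of symmetric spaces we take only textbook
material: the Cartan-Helgason theorem, Fourier series, polar coordinates and
the Harish-Chandra isomorphism. There are two main steps.

The first concerns the density $\delta$ of the invariant measure on a maximal
flat torus. For even multiplicities it is a trigonometric polynomial.
Orthogonality then confines the frequencies of $\delta\psi_\mu$ to a bounded
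distance from the Weyl group orbit of $\mu$. Along a line through the origin,
$\delta\psi_\mu$ therefore solves a linear differential equation with constant
coefficients and of fixed order. Both the coefficients and the initial values
are polynomials in $\mu$. Solving the same initial value problem for complex
$\mu$ gives the holomorphic extension, together with its symmetry and its
exponential type. In one variable, the orthogonality argument is the one behind
Christoffel's formula \cite[\S 2.5]{Sz}.

The second step uses the wave equation. Since Cheeger, Gromov and Taylor
\cite{CGT}, finite propagation speed has been a standard way to bound the
support of a function of the Laplacian. In higher rank this handles only the
radial elements of the Paley-Wiener space. Invariant differential operators
allow us to multiply these by invariant polynomials, and a Euclidean lemma
shows that this suffices. Invariant operators are used in a similar way in
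\cite{OS08}, and de Jeu \cite{dJ} reduces the Paley-Wiener theorem for the
Dunkl transform to radial functions. The Euclidean lemma adapts the device of
multiplying by coordinates in Helgason's proof of the support theorem for the
Radon transform \cite[Ch.~I, \S 2]{He84}.

One point in the statement needs correction. The Paley-Wiener space of
\cite[Definition 3.7]{BOP} carries a vanishing condition on the weights of a
covering space. We show that this condition is either empty or leaves only the
zero function. In the first case our Theorem \ref{th:main} is exactly
\cite[Theorem 3.8]{BOP}. In the second case the condition has to be dropped, as
it is in \cite{OS08}, and Theorem \ref{th:main} is the corrected statement. We
do not discuss the applications to Huygens' principle.

Section \ref{s:spaces} fixes notation and lists the classical facts that we
use. In Section \ref{s:spherical} we interpolate the functions
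$\delta\psi_\mu$ holomorphically in $\mu$. Section \ref{s:PW} contains the
local Paley-Wiener theorem and ends with the discussion of coverings.

\section{Preliminaries on compact symmetric spaces}\label{s:spaces}

\subsection{Roots and lattices}
Our setting is that of \cite{BOP}. The group $U=T\times U'$ is the product of a
torus and a compact connected semisimple Lie group. The subgroup $K\subset U'$
is the identity component of the fixed point group of an involution of $U$.
Put $M=U/K$ and $x_0=eK$, and let $\fu=\fk\oplus\fq$ be the eigenspace
decomposition. An invariant inner product on $\fu$ gives $M$ a Riemannian
metric, with Laplace-Beltrami operator $L$ and exponential map
$\Exp X=\exp X\cdot x_0$ for $X\in\fq$.

Let $\fb\subseteq\fq$ be maximal abelian. We use orthonormal coordinates
$X_1,\dots,X_n$ on $\fb$ and extend $\inner{\cdot}{\cdot}$ bilinearly to
$\fb_\C$. A vector $\lambda\in\fb_\C$ stands for the linear form
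$i\inner{\lambda}{\cdot}$. Thus roots and weights are real vectors, and our
$\im\lambda$ plays the role of $\re\lambda$ in \cite{BOP}. Let $\Delta^+$ be a
positive system of restricted roots, $m_\alpha$ the multiplicities and $W$ the
Weyl group. Put
\[
\rho=\frac12\sum_{\alpha\in\Delta^+}m_\alpha\alpha .
\]
We write $\nu\le\mu$ if $\mu-\nu$ is a linear combination of positive roots
with nonnegative real coefficients. The lattices
\[
\Gamma=\{X\in\fb\mid \Exp X=x_0\},\qquad
\gL=\{\mu\in\fb\mid \inner{\mu}{\Gamma}\subseteq2\pi\Z\}
\]
are $W$-stable, and
\begin{equation}\label{eq:lattice}
2\alpha\in\gL,\qquad \inner{\gL}{\alpha}\subseteq\|\alpha\|^2\,\Z
\qquad(\alpha\in\Delta^+).
\end{equation}
Let $\gL^+$ be the set of dominant elements of $\gL$. For these facts see
\cite[Ch.~VII]{He78} and \cite[Ch.~II]{Ta}.

\subsection{Balls and integration}
Let $B_R\subset\fq$ and $D_R\subseteq M$ be the closed balls of radius $R$
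about $0$ and $x_0$, and put $\fb_R=B_R\cap\fb$.

\begin{definition}
A radius $R>0$ is \emph{admissible} if $\Exp$ maps $B_R$ diffeomorphically
onto $D_R$.
\end{definition}

Every radius that is small in the sense of \cite[Definition 3.5]{BOP} is
admissible. Since $\Exp(\gamma/2)=\Exp(-\gamma/2)$ for $\gamma\in\Gamma$, an
admissible radius satisfies
\begin{equation}\label{eq:short}
\|\gamma\|>2R\qquad\text{for all }\gamma\in\Gamma\setminus\{0\}.
\end{equation}

If $f$ is a $K$-invariant function on $M$ and $X\in\fb$, we write $f(X)$ for
$f(\Exp X)$. This function on $\fb$ is $W$-invariant and $\Gamma$-periodic. Put
\[
\delta(X)=\prod_{\alpha\in\Delta^+}|\sin\inner{\alpha}{X}|^{m_\alpha},
\]
and give $M$ the invariant measure of total mass one. For continuous
$K$-invariant $f$,
\begin{equation}\label{eq:int}
\int_M f\,dx=c\int_{\fb/\Gamma}f(X)\delta(X)\,dX .
\end{equation}
If $R$ is admissible and $f$ is supported in $D_R$, the same formula in normal
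coordinates reads
\begin{equation}\label{eq:intball}
\int_M f\,dx=c'\int_{\fb_R}f(X)\delta(X)\,dX .
\end{equation}
The constants $c,c'>0$ do not depend on $f$; see \cite[Ch.~I, \S 5]{He84}.

\subsection{Two facts from analysis}
Consider the following estimate for an entire function $F$ on $\fb_\C$:
\begin{equation}\label{eq:type}
|F(\lambda)|\le C_s(1+\|\lambda\|)^{s}e^{R\|\im\lambda\|}.
\end{equation}
We say that $F$ has \emph{weak type $R$} if it holds for some $s\in\Z$, and
\emph{exponential type $R$} if it holds for every $s\in\Z$. By the Euclidean
Paley-Wiener-Schwartz theorem \cite[Theorem 7.3.1]{Ho}, these are the Fourier
transforms of the distributions, respectively the smooth functions, supported
in $\fb_R$. In particular, a function of weak type $R$ that decreases rapidly
on $\fb$ has exponential type $R$.

We also use finite propagation speed, which follows from the usual energy
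estimate on any compact Riemannian manifold; see \cite{CGT}. If $v$ is a smooth
solution of $v_{tt}=(L-\|\rho\|^2)v$ on $M\times\R$, and $v$ and $v_t$ vanish
on $D_R\times\{0\}$, then $v(x_0,t)=0$ for $|t|\le R$.

\section{Spherical functions and their interpolation}\label{s:spherical}

\noindent
The aim of this section is Theorem \ref{th:interp}, which extends
$\mu\mapsto\delta(X)\psi_\mu(X)$ to an entire function. We begin with the
standard properties of $\psi_\mu$.

\subsection{Spherical representations}
By the Cartan-Helgason theorem, the irreducible representations of $U$ with a
nonzero $K$-fixed vector are parametrized by their highest weights
$\mu\in\gL^+$; see \cite[Ch.~V, \S 4]{He84} and \cite[Ch.~II]{Ta}. Let
$d(\mu)$ be the dimension of the representation, and let $\psi_\mu$ be the
matrix coefficient of a $K$-fixed unit vector. Then $\psi_\mu(x_0)=1$ and
$\overline{\psi_\mu(X)}=\psi_\mu(-X)$. The functions $d(\mu)^{1/2}\psi_\mu$ form
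an orthonormal basis of $L^2(M)^K$.

The \emph{frequencies} of a trigonometric polynomial
$\sum_\nu c_\nu e^{i\inner{\nu}{X}}$ are the $\nu$ with $c_\nu\ne0$. Expanding
the fixed vector in weight vectors shows that $\psi_\mu$ is a trigonometric
polynomial on $\fb/\Gamma$ whose frequencies satisfy $\nu\le\mu$.

\subsection{Invariant differential operators}
We use the Harish-Chandra isomorphism in the following form; see
\cite[Ch.~II, \S 5]{He84}, and \cite[\S 5]{OS08} for the compact case. For each
$U$-invariant differential operator $D$ on $M$ there is a $W$-invariant
polynomial $P_D$ on $\fb_\C$ with
\begin{equation}\label{eq:HC}
D\psi_\mu=P_D(\mu+\rho)\psi_\mu\qquad(\mu\in\gL^+),
\end{equation}
and every $W$-invariant polynomial occurs in this way. For the Laplacian,
$P_L(\lambda)=\|\rho\|^2-\inner{\lambda}{\lambda}$.

\begin{lemma}\label{le:jet}
For each multi-index $a$, the derivative $(\partial^a\psi_\mu)(0)$ on $\fb$ is
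a $W$-invariant polynomial in $\mu+\rho$.
\end{lemma}

\begin{proof}
The formula
$Df(u\cdot x_0)=\int_K\partial_X^a f(uk\cdot\Exp X)\big|_{X=0}\,dk$
defines an invariant differential operator. Since $\psi_\mu$ is $K$-invariant,
$(\partial^a\psi_\mu)(0)=D\psi_\mu(x_0)=P_D(\mu+\rho)$.
\end{proof}

\subsection{The frequencies of $\delta\psi_\mu$}
For the rest of this section all multiplicities are even. Then
$\delta=\prod_{\alpha}(\sin\inner{\alpha}{\cdot})^{m_\alpha}$ is a
$W$-invariant trigonometric polynomial on $\fb/\Gamma$, and its frequencies are
$\le2\rho$.

\begin{lemma}\label{le:freq}
There is a finite set $S\subset\fb$ such that, for every $\mu\in\gL^+$, the
frequencies of $\delta\psi_\mu$ lie in $W(\mu+\rho)+S$.
\end{lemma}

\begin{proof}
Let $\nu\in\gL^+$ be a dominant frequency of $\delta\psi_\mu$. We claim that
\[
\mu\le\nu\le\mu+2\rho .
\]
The upper bound holds because $\nu$ is the sum of a frequency of $\psi_\mu$ and
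a frequency of $\delta$.

For the lower bound, let $I=\{\kappa\in\gL^+\mid\kappa\le\nu\}$. This set is
finite, since $\|\nu\|^2-\|\kappa\|^2=\inner{\nu-\kappa}{\nu+\kappa}\ge0$ for
$\kappa\in I$. Write
$\sigma_\kappa=\sum_{\xi\in W\kappa}e^{i\inner{\xi}{\cdot}}$. The functions
$\psi_\kappa$, $\kappa\in I$, lie in the span of the $\sigma_\kappa$,
$\kappa\in I$. By \eqref{eq:int} they are nonzero and orthogonal for the weight
$\delta$. Counting dimensions, we see that they span this space. In particular
$\sigma_\nu$ is a linear combination of them. Now
\[
\int_{\fb/\Gamma}\psi_\mu\,\overline{\sigma_\nu}\,\delta\,dX\ne0,
\]
because $\nu$ is a frequency of the $W$-invariant function $\delta\psi_\mu$. By
orthogonality $\mu\in I$, which proves the claim.

The set $E=\{\eta\in\gL\mid 0\le\eta\le2\rho\}$ is bounded and hence finite. By
the claim and $W$-invariance, all frequencies of $\delta\psi_\mu$ lie in
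$W(\mu+E)$. So we may take $S=W(E-\rho)$.
\end{proof}

On the three-sphere, for example,
\[
\sin^2\theta\;\psi_k(\theta)=\frac{\cos k\theta-\cos(k+2)\theta}{2(k+1)}.
\]
The individual coefficients have a pole in $k$, although their sum is entire.
The construction below never refers to these coefficients, so no poles have to
be cancelled.

\subsection{Holomorphic interpolation}

\begin{theorem}\label{th:interp}
Suppose that all multiplicities are even. There is a continuous function
$\Phi(\lambda,X)$ on $\fb_\C\times\fb$, entire and $W$-invariant in $\lambda$,
such that
\[
\Phi(\mu+\rho,X)=\delta(X)\psi_\mu(X)\qquad(\mu\in\gL^+).
\]
Moreover, there are constants $C$ and $s$ such that
\begin{equation}\label{eq:Phi}
|\Phi(\lambda,X)|\le C(1+\|X\|)^s(1+\|\lambda\|)^s\,e^{\|X\|\,\|\im\lambda\|}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{le:jet} and the Leibniz rule there are polynomials
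$p_k(\lambda,X)$, $W$-invariant in $\lambda$, with
\[
\frac{d^k}{dt^k}(\delta\psi_\mu)(tX)\Big|_{t=0}=p_k(\mu+\rho,X).
\]
Put $N=|W|\,|S|$. For $\lambda\in\fb_\C$ and $X\in\fb$, let $y(t)$ be the
solution of the initial value problem
\begin{equation}\label{eq:ode}
\begin{gathered}
\prod_{w\in W}\prod_{\eta\in S}
\Big(\frac{d}{dt}-i\inner{w\lambda+\eta}{X}\Big)\,y=0,\\
y^{(k)}(0)=p_k(\lambda,X)\qquad(0\le k<N).
\end{gathered}
\end{equation}
Define $\Phi(\lambda,X)=y(1)$. The equation is monic of order $N$. Its
coefficients and initial values are polynomials in $(\lambda,X)$ that are
$W$-invariant in $\lambda$. Hence $\Phi$ is continuous, and it is entire and
$W$-invariant in $\lambda$. For $\lambda=\mu+\rho$, Lemma \ref{le:freq} shows
that $y(t)=(\delta\psi_\mu)(tX)$ solves \eqref{eq:ode}. This gives the
interpolation property.

To prove \eqref{eq:Phi}, list the numbers $i\inner{w\lambda+\eta}{X}$ as
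$z_1,\dots,z_N$. Their real parts are at most $b:=\|X\|\,\|\im\lambda\|$. Put
$y_0=y$ and $y_k=y_{k-1}'-z_ky_{k-1}$. Then $y_N=0$ and
\[
y_{k-1}(t)=e^{z_kt}y_{k-1}(0)+\int_0^te^{z_k(t-r)}y_k(r)\,dr .
\]
So the numbers $A_k=\max_{0\le t\le1}e^{-bt}|y_k(t)|$ satisfy
$A_{k-1}\le|y_{k-1}(0)|+A_k$. Adding these inequalities gives
\[
|y(1)|\le e^{b}\sum_{k=0}^{N-1}|y_k(0)|.
\]
Each $y_k(0)$ is a polynomial in $(\lambda,X)$, and \eqref{eq:Phi} follows.
\end{proof}

\section{The local Paley-Wiener theorem}\label{s:PW}

\noindent
We first show that the Fourier coefficients of a function supported in $D_R$
have a unique extension of exponential type $R$. We then state the main theorem
and complete its proof by bounding the support of a Fourier series. Let
$C_R^\infty(M)^K$ denote the space of smooth $K$-invariant functions supported
in $D_R$.

\subsection{Extension of the spherical Fourier transform}
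The spherical Fourier transform of $f\in C^\infty(M)^K$ is
\[
\widehat f(\mu)=\int_Mf\,\overline{\psi_\mu}\,dx\qquad(\mu\in\gL^+).
\]
It maps $C^\infty(M)^K$ bijectively onto the rapidly decreasing functions on
$\gL^+$, with inverse $f=\sum_\mu d(\mu)\widehat f(\mu)\psi_\mu$. The dimension
$d(\mu)$ and each $C^k$-norm of $\psi_\mu$ grow at most polynomially, so such
series may be differentiated term by term. See \cite{Su}.

\begin{definition}
A function $F$ on $\fb_\C$ is \emph{symmetric} if
$F(w(\lambda+\rho)-\rho)=F(\lambda)$ for all $w\in W$ and $\lambda\in\fb_\C$.
The \emph{Paley-Wiener space} $\PW_R(\fb)$ consists of the symmetric entire
functions of exponential type $R$.
\end{definition}

\begin{lemma}\label{le:unique}
Suppose that all multiplicities are even and that $R$ is admissible. A
symmetric entire function $F$ of weak type $R$ that vanishes on $\gL^+$ is
zero.
\end{lemma}

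\begin{proof}
For $w\in W$, the vector $\rho-w\rho$ is a sum of terms $m_\alpha\alpha$. It
lies in $\gL$ by \eqref{eq:lattice}, so $\gL+\rho$ is $W$-stable. Hence so is
\[
Z=(\gL+\rho)\setminus W(\gL^++\rho).
\]
If $\lambda\in Z$ is dominant, then $\lambda-\rho$ is not, so
$0\le\inner{\lambda}{\alpha}<\inner{\rho}{\alpha}$ for some
$\alpha\in\Delta^+$. By \eqref{eq:lattice} this leaves finitely many values for
$\inner{\lambda}{\alpha}$. Thus $Z$ is contained in finitely many affine
hyperplanes, and there is a polynomial $Q\ne0$ that vanishes on $Z-\rho$.

By symmetry, $F$ vanishes at all other points of $\gL$. So $QF$ vanishes on
$\gL$. It is the Fourier transform of a distribution supported in $\fb_R$. By
\eqref{eq:short} this ball embeds in the torus $\fb/\Gamma$, and there the
distribution has no nonzero Fourier coefficient. Therefore $QF=0$ and $F=0$.
\end{proof}

\begin{theorem}\label{th:ext}
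Suppose that all multiplicities are even and that $R$ is admissible. If
$f\in C_R^\infty(M)^K$, then $\widehat f$ extends to an element of
$\PW_R(\fb)$.
\end{theorem}

\begin{proof}
Put
\[
F_f(\lambda)=c'\int_{\fb_R}f(X)\,\Phi(\lambda+\rho,-X)\,dX .
\]
By Theorem \ref{th:interp} and \eqref{eq:intball}, $F_f$ is entire and
symmetric, and it agrees with $\widehat f$ on $\gL^+$. It satisfies
\eqref{eq:type} with an exponent $s$ that does not depend on $f$.

Apply this also to $L^kf\in C_R^\infty(M)^K$. The identity
\[
F_{L^kf}(\lambda)=P_L(\lambda+\rho)^kF_f(\lambda)
\]
holds on $\gL^+$ because $L$ is self-adjoint. By Lemma \ref{le:unique} it holds
everywhere. Hence $F_f(\lambda)=O(\|\lambda\|^{s-2k})$ at infinity in $\fb$,
for every $k$. Being of weak type $R$ and rapidly decreasing on $\fb$, the
function $F_f$ has exponential type $R$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Local Paley-Wiener theorem]\label{th:main}
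Suppose that all multiplicities are even and that $R$ is admissible. For each
$f\in C_R^\infty(M)^K$, the transform $\widehat f$ has a unique extension in
$\PW_R(\fb)$. The resulting map $C_R^\infty(M)^K\to\PW_R(\fb)$ is a bijection.
\end{theorem}

The map is well defined by Theorem \ref{th:ext} and Lemma \ref{le:unique}, and
it is injective because $\widehat f$ determines $f$. For surjectivity we need
one Euclidean lemma.

\begin{lemma}\label{le:euclid}
Let $u\in C^\infty(\fb)$. Suppose that $\int_{\fb_R}\phi\,\partial^au\,dX=0$
for every multi-index $a$ and every continuous radial function $\phi$. Then
$u=0$ on $\fb_R$.
\end{lemma}

\begin{proof}
Let $\phi_k(X)=(R^2-\|X\|^2)^k$. We show by induction on the degree of the
polynomial $p$ that
\[
\int_{\fb_R}p\,\phi_k\,\partial^au\,dX=0\qquad
\text{for all $k\ge0$ and all $a$.}
\]
For constant $p$ this is the hypothesis. We have
$\partial_j\phi_{k+1}=-2(k+1)X_j\phi_k$, and $\phi_{k+1}$ vanishes on the
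boundary of $\fb_R$. Integration by parts gives
\[
2(k+1)\int_{\fb_R}X_jp\,\phi_k\,\partial^au\,dX
=\int_{\fb_R}\phi_{k+1}
\big((\partial_jp)\,\partial^au+p\,\partial_j\partial^au\big)\,dX ,
\]
which is the induction step. Taking $k=0$ and $a=0$, we find that $u$ is
orthogonal on $\fb_R$ to all polynomials. By the Weierstrass theorem it
vanishes there.
\end{proof}

\begin{theorem}\label{th:supp}
Let the multiplicities and the radius $R>0$ be arbitrary. If $F\in\PW_R(\fb)$,
then
\[
f=\sum_{\mu\in\gL^+}d(\mu)F(\mu)\psi_\mu
\]
belongs to $C_R^\infty(M)^K$, and $\widehat f=F$ on $\gL^+$.
\end{theorem}

\begin{proof}
Since $F$ decreases rapidly on $\gL^+$, only the support of $f$ is in question.
It suffices to show that $\int_Mf\,\overline h\,dx=0$ for every
$h\in C^\infty(M)^K$ that vanishes on $D_R$. Fix such an $h$ and put
$a_\mu=d(\mu)\widehat h(\mu)$. Define a smooth function on $\fb$ by
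\[
u(X)=\sum_{\mu\in\gL^+}\frac{a_\mu}{|W|}\sum_{w\in W}
e^{i\inner{w(\mu+\rho)}{X}} .
\]
By the Euclidean theorem,
$F(\lambda-\rho)=\int_{\fb_R}g(X)e^{-i\inner{\lambda}{X}}\,dX$ for some smooth
$g$. Parseval's formula and the symmetry of $F$ give
\[
\int_Mf\,\overline h\,dx=\sum_{\mu\in\gL^+}F(\mu)\,\overline{a_\mu}
=\int_{\fb_R}g\,\overline u\,dX .
\]
So it is enough to check that $u$ satisfies the hypothesis of Lemma
\ref{le:euclid}.

Let $P$ be any polynomial on $\fb$. Choose an invariant differential operator
$D$ such that $P_D$ is the average of $P$ over $W$. By \eqref{eq:HC}, the
function
\[
v(x,t)=\sum_{\mu\in\gL^+}a_\mu P_D(\mu+\rho)
\cos\big(t\|\mu+\rho\|\big)\,\psi_\mu(x)
\]
solves $v_{tt}=(L-\|\rho\|^2)v$ with $v(\cdot,0)=Dh$ and $v_t(\cdot,0)=0$. These
data vanish on $D_R$. By finite propagation speed, $v(x_0,t)=0$ for $|t|\le R$.

If $\phi$ is continuous and radial and $\lambda\in\fb$, then orthogonal
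invariance gives
\[
\int_{\fb_R}\phi(X)e^{i\inner{\lambda}{X}}\,dX
=\int_{\fb_R}\phi(X)\cos\big(X_1\|\lambda\|\big)\,dX .
\]
Apply this to each term of the series for $P(-i\partial)u$. Since
$\psi_\mu(x_0)=1$ and $|X_1|\le R$ on $\fb_R$, we obtain
\[
\int_{\fb_R}\phi\,P(-i\partial)u\,dX
=\int_{\fb_R}\phi(X)\,v(x_0,X_1)\,dX=0 .\qedhere
\]
\end{proof}

Theorem \ref{th:supp} shows that every $F\in\PW_R(\fb)$ extends the transform
of a function in $C_R^\infty(M)^K$. This completes the proof of Theorem
\ref{th:main}.

\subsection{Coverings}
It remains to compare our statement with that of \cite{BOP}. Replacing $U'$ by
its universal cover gives a covering $\widetilde M\to M$, and the spherical
weights of $\widetilde M$ form a set $\widetilde\gL^+\supseteq\gL^+$. The
target space in \cite[Theorem 3.8]{BOP} is
\[
\PW_R(\fb,U)=\{F\in\PW_R(\fb)\mid
F=0\text{ on }\widetilde\gL^+\setminus\gL^+\}.
\]

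\begin{proposition}
Suppose that all multiplicities are even and that $R$ is admissible. If
$\widetilde\gL^+=\gL^+$, then $\PW_R(\fb,U)=\PW_R(\fb)$. Otherwise
$\PW_R(\fb,U)=\{0\}$.
\end{proposition}

\begin{proof}
The first assertion is trivial. Suppose that $\widetilde\gL^+\ne\gL^+$, so that
the covering has at least two sheets, and let $F\in\PW_R(\fb,U)$. By Theorem
\ref{th:supp} for $\widetilde M$, the function
$\widetilde f=\sum_{\mu\in\widetilde\gL^+}d(\mu)F(\mu)\psi_\mu$ is supported in
the exponential image of $B_R$ in $\widetilde M$. This set meets each fibre at
most once, because $\Exp:B_R\to M$ is injective. But only weights in $\gL^+$
contribute to the series, so $\widetilde f$ is constant on the fibres. Hence
$\widetilde f=0$. Thus $F$ vanishes on $\gL^+$, and $F=0$ by Lemma
\ref{le:unique}.
\end{proof}

The first case occurs, for instance, when $U'$ is simply connected. The second
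occurs for the group manifold $M=\mathrm{SO}(3)$. Since $C_R^\infty(M)^K$ is
never zero, the correct target is $\PW_R(\fb)$ in both cases.

\end{document}
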